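\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
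\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1}: #2\medskip}

\begin{document}

\title{Equivalence between the current and $RTT$ presentations of shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an $RTT$-presentation of the shifted Yangian $Y_\mu(\g)$ for every simple Lie algebra $\g$, every coweight $\mu$ and every finite-dimensional Yangian module on which $\g$ acts non-trivially. Its equivalence with the current presentation is given explicitly by the Gauss decomposition. The defining relation contains two polynomial matrices, which equal the identity exactly when $\mu$ is antidominant. As applications, we obtain a matrix formula for the shifted coproducts and read off Drinfeld polynomials from $RTT$ highest weights in all types.
\end{abstract}

\maketitle
\tableofcontents

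\section{Introduction}

Each presentation of a Yangian makes a different part of its structure visible. Drinfeld's current presentation \cite{Dr2} is the one adapted to highest weight theory. The $RTT$-presentation collects the generators into one matrix $T(u)$, turns the coproduct into a matrix product, and is the form in which Yangians occur in integrable models. The current presentation extends to the shifted Yangians $Y_\mu(\g)$, which are attached to an arbitrary coweight $\mu$ \cite{BK2,KWWY,BFN}. The aim of this paper is to extend the $RTT$-presentation to the same generality.

For $\mu=0$, the equivalence of the $J$, current and $RTT$ presentations was announced in \cite{Dr1,Dr2}. Guay, Regelskis and Wendlandt \cite{GRW} proved the equivalence of the first two for all $\g$. They proved the equivalence with the third for the vector representations of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$, and used it to compare the two resulting families of Drinfeld polynomials. Wendlandt \cite{We} then constructed the isomorphism between the $J$ and $RTT$ presentations for every $\g$ and every non-trivial finite-dimensional module $V$. Formulas for the currents in terms of the Gauss decomposition of $T(u)$ have been obtained one type at a time: in type $A$ in \cite{BK1}, in types $B$, $C$, $D$ in \cite{JLM}, and for $G_2$ in \cite{LPR}.

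For antidominant $\mu$, the $RTT$-presentation was established for the vector representation by Frassek, Pestun and Tsymbaliuk in type $A$ \cite{FPT} and by Frassek and Tsymbaliuk in types $B$, $C$, $D$ \cite{FT}. Such a description beyond the classical types, compatible with coproducts, was conjectured by Costello, Gaiotto and Yagi \cite[\S\S7--8]{CGY}; see also the introduction of \cite{FT}. Geometric $R$-matrix algebras with antidominant shifts are studied in \cite{COZZ}. When $\mu$ is not antidominant, we know of no earlier $RTT$-presentation, even for $\mathfrak{sl}_2$.

Our main result, Theorem \ref{T:main}, holds for all $\g$, $V$ and $\mu$. We consider matrices with a Gauss decomposition $T(u)=F(u)\,u^\mu H(u)\,E(u)$, subject to the relation
\begin{equation}\label{RTT}
R_{12}(u-v)\,T_1(u)\,\Theta^-_{12}(u,v)\,T_2(v)=T_2(v)\,\Theta^+_{12}(u,v)\,T_1(u)\,R_{12}(u-v).
\end{equation}
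Here $\Theta^\pm$ are unitriangular matrices, polynomial in $u$ and $v$, which are computed from $T(u)$ by a finite recursion. We prove that the algebra so defined is the tensor product of $Y_\mu(\g)$ with a central polynomial algebra, and that the currents are entries of the Gauss factors. The matrices $\Theta^\pm$ can be omitted when $\mu$ is antidominant; for every other $\mu$, omitting them gives the zero algebra (Corollary \ref{C:plain}). Together with Theorem \ref{T:cop} on coproducts, the antidominant case proves the conjecture mentioned above in the formulation of \cite{FPT,FT}. The case $\mu=0$ recovers the isomorphisms of \cite{GRW,We} and supplies the Gauss formulas in all types.

Several ideas in the proof come from earlier work. Our starting point is the Gauss decomposition of the universal $R$-matrix due to Gautam, Toledano Laredo and Wendlandt \cite{GTW}, and we reuse their recursion for its triangular factors. We reach antidominant shifts by the renormalized limit of \cite{FPT,FT}. The diagonal matrices $\cT_\mu$ below are Yangian versions of the $T$-series of \cite{FH}, as in \cite{HZ,Zh1}. Zhang \cite{Zh1} discovered that shifted coproducts have polynomial associators, his Theta series, and Lemma \ref{L:shift} is a form of that polynomiality, for which we give a direct proof. The triangular factors of the $R$-matrix were extended to shifted Yangians in \cite{Zh2}.

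Section \ref{S:cur} recalls the current presentation and the universal $R$-matrix. In Section \ref{S:RTT} we define the $RTT$-presentation and state the main theorem, which is proved in Section \ref{S:proof}. The last section contains the applications. In particular, Theorem \ref{T:hw} extends the comparison of Drinfeld polynomials in \cite{GRW} to all $\g$ and $V$.

\section{Current presentation and the universal $R$-matrix}\label{S:cur}

\subsection{Current presentation}

Let $\g=\n^-\oplus\mathfrak h\oplus\n^+$ be a complex simple Lie algebra with invariant form $(\cdot,\cdot)$ and simple roots $\al_i$, $i\in I$. Let $Q$ be the root lattice and $Q_+$ its positive cone. Set $c_{ij}=(\al_i,\al_j)/2$ and $d_i=c_{ii}$, and choose root vectors with $(x_\beta^+,x_\beta^-)=1$. For a coweight $\mu$ we write $\mu_i=\langle\mu,\al_i\rangle\in\Z$.

\begin{definition}[\cite{BFN,FKPRW}]
The shifted Yangian $Y_\mu$ is generated by $x^\pm_{i,r}$ $(r\ge0)$ and $\xi_{i,r}$ $(r\in\Z)$, subject to the condition $\xi_i(u):=\sum_r\xi_{i,r}u^{-r-1}=u^{\mu_i}+O(u^{\mu_i-1})$ and the relations
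\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s},\label{Y1}\\
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm c_{ij}\{\xi_{i,r},x^\pm_{j,s}\},\label{Y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm c_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\label{Y3}\\
\textstyle\sum_{\pi\in\mathfrak S_m}[x^\pm_{i,r_{\pi(1)}},[\dots,[x^\pm_{i,r_{\pi(m)}},x^\pm_{j,s}]\dots]]=0\qquad(i\ne j,\ m=1-2c_{ij}/d_i).\label{Y4}
\end{gather}
\end{definition}

The algebra $Y=Y_0$ is the Yangian of $\g$. For a polynomial $\phi=\sum\phi_rw^r$, put $x_i^\pm[\phi]=\sum\phi_r\,x^\pm_{i,r}$. We allow $\phi$ to have coefficients in another tensor factor, and to be a Laurent series in $u^{-1}$ with coefficients polynomial in $w$. Set $x_i^\pm(u)=x_i^\pm[1/(u-w)]$. Relation \eqref{Y2} is equivalent to
\begin{equation}\label{Y2'}
\xi_i(u)\,x_j^\pm[\phi]\,\xi_i(u)^{-1}=x_j^\pm[\gamma_{ij}(u-w)^{\pm1}\phi],\qquad \gamma_{ij}(z)=\frac{z+c_{ij}}{z-c_{ij}}.
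\end{equation}
Write $\log(u^{-\mu_i}\xi_i(u))=\sum_{r\ge0} t_{i,r}u^{-r-1}$. By \eqref{Y2'}, $\ad t_{i,r}$ acts on $x_j^\pm[\phi]$ by multiplying $\phi$ by $\pm((\al_i,\al_j)w^r+\text{lower terms})$. For $r=1$ there are no lower terms.

We use the PBW theorem in the following form (see \cite{Le}, \cite[\S3]{FKPRW}, \cite[\S2]{HZ}). Multiplication $Y^-\ot Y^0_\mu\ot Y^+\to Y_\mu$ is bijective, where $Y^0_\mu$ is the polynomial algebra on the $\xi_{i,r}$ with $r\ge-\mu_i$. The algebra $Y^\pm$ is generated by the $x^\pm_{i,r}$ with defining relations \eqref{Y3} and \eqref{Y4}, so it does not depend on $\mu$. It satisfies $\operatorname{gr}Y^\pm\cong U(\n^\pm[z])$ for $\deg x^\pm_{i,r}=r$.

Put $Y^0=Y^0_0$, $Y^{\ge}=Y^0Y^+$ and $Y^{\le}=Y^-Y^0$. We need two families of homomorphisms.
\begin{itemize}
\item Let $s_i(u)=u^{-\mu_i}(1+O(u^{-1}))$ be scalar series. The assignment $\xi_i(u)\mapsto s_i(u)\xi_i(u)$ extends to homomorphisms $Y^\ge\to Y_\mu$ and $Y^\le\to Y_\mu$ which are the identity on $Y^\pm$. For $s_i(u)=u^{-\mu_i}$ we denote them by $\kappa_\mu$.
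\item For dominant $\eta$, the shift homomorphism $\iota^\pm_\eta:Y_\mu\to Y_{\mu-\eta}$ fixes $Y^\mp$ and is given by $\xi_i(u)\mapsto u^{\eta_i}\xi_i(u)$ and $x_i^\pm[\phi]\mapsto x_i^\pm[w^{\eta_i}\phi]$. It is injective, because on $\n^\pm[z]$ it induces the injection $x^\pm_\beta z^r\mapsto x^\pm_\beta z^{r+\langle\eta,\beta\rangle}$.
\end{itemize}

\subsection{Triangular matrices}

Fix a finite-dimensional representation $\rho:Y\to\End V$ on which $\g$ acts non-trivially. It need not be irreducible. Set
\[
\cE=\End_YV,\qquad \e_i[\phi]=\rho(x_i^+[\phi]),\qquad \f_i[\phi]=\rho(x_i^-[\phi]),\qquad \h_i(u)=\rho(\xi_i(u)),
\]
and $\e_{i,r}=\e_i[w^r]$, $\e_i=\e_i[1]$, $\f_i=\f_i[1]$. The kernel of $\phi\mapsto\e_i[\phi]$ is an ideal of $\C[w]$, as one sees by applying $\ad\rho(t_{i,1})$. It is non-zero and proper. The same holds for $\f_i$.

Fix $h\in\mathfrak h$ such that the numbers $a_i=\al_i(h)$ are positive and linearly independent over $\mathbb Q$, and order all weights by their values at $h$. Given an algebra $B$ and $X\in\End V\ot B$, let $X_\beta$ be the component of $X$ of weight $\beta$ in $\End V$. We call $X$ \emph{raising} if $X=1+\sum_{\beta>0}X_\beta$, \emph{lowering} if $X=1+\sum_{\beta<0}X_\beta$, and \emph{diagonal} if $X=X_0$. In a basis of $V$ listed by increasing weight, raising matrices are lower unitriangular.

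A \emph{Gauss decomposition} is a factorization into a raising, an invertible diagonal and a lowering matrix, in this order. It is unique if it exists. Every series $1+O(u^{-1})$ has one, with all three factors of the form $1+O(u^{-1})$.

Most statements below have a \emph{mirror} version, obtained by reversing the order of all products and exchanging the signs $+$ and $-$, the matrices $\e$ and $\f$, and the words raising and lowering. We prove one statement from each pair; the other proof is its mirror image.

\begin{lemma}\label{L:basic}
The following statements and their mirror versions hold.
\begin{enumerate}
\item If $g\in B((z^{-1}))$ and $\e_i[g(u+w)]=0$, then $g=0$.
\item A diagonal matrix which commutes with all $\e_i[\phi]$ belongs to $\cE\ot B$.
\item For each lowering $X\in\End V\ot B((u^{-1}))$, there is a unique lowering $N\in\End V\ot B[u]$ with $XN=1+O(u^{-1})$.
\item Let $P_i,P_i'\in\End V\ot B[u]$ be such that $P_i-\e_i$ and $P_i'-\e_i$ have only weights $\le0$. If $N\in\End V\ot B((u^{-1}))$ is lowering and $P_iN=NP_i'$ for all $i$, then $N$ is polynomial in $u$.
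\end{enumerate}
\end{lemma}

\begin{proof}
For (1), look at the highest power of $u$. In (2), the matrix is a highest weight vector of weight zero for the adjoint action of $\g$, so it commutes with $\rho(\g)$; and $Y$ is generated by $\g$ and $Y^+$. For (3), solve for $N_\beta$ by descending induction on $\beta$.

For (4), assume that $N_\gamma$ is polynomial for all $\gamma>\beta$, where $\beta<0$. The component of weight $\beta+\al_i$ of $P_iN=NP_i'$ shows that $[\e_i,N_\beta]$ is polynomial. The coefficients of the negative powers of $u$ in $N_\beta$ are therefore highest weight vectors of weight $\beta$ in $\End V\ot B$. They vanish, since $\beta$ is not dominant.
\end{proof}

Choose a representative $\lambda_0$ in each coset of $Q$ in the weight lattice. Let $u^\mu$ act on $V_\lambda$, for $\lambda\in\lambda_0+Q$, by the scalar $u^{\langle\mu,\lambda-\lambda_0\rangle}$.

\begin{lemma}\label{L:T}
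There are series $\cT_\mu(u)\in u^\mu(1+u^{-1}\rho(Y^0)[[u^{-1}]])$ such that $\cT_{\mu+\eta}=\cT_\mu\cT_\eta$ and
\begin{equation}\label{AdT}
\cT_\mu\,\e_i[\phi]\,\cT_\mu^{-1}=\e_i[(u+w)^{\mu_i}\phi],\qquad \cT_\mu^{-1}\,\f_i[\phi]\,\cT_\mu=\f_i[(u+w)^{\mu_i}\phi].
\end{equation}
Moreover, the first of these equations has a polynomial solution $S(u)\in\rho(Y^0)[u]$ of the form $u^cu^\mu(1+O(u^{-1}))$, with $c\in\Z$.
\end{lemma}

\begin{proof}
The matrix $((\al_i,\al_j))$ is invertible. Hence, for each tuple $q=(q_j(w))$ of polynomials, there is a unique linear combination $t[q]$ of the $t_{i,r}$ with $[t[q],x_j^\pm[\phi]]=\pm x_j^\pm[q_j\phi]$. Take $\cT_\mu=u^\mu\exp\rho(t[q])$ with $q_j=\mu_j\log(1+w/u)$.

The conditions $X\e_i[\phi]=\e_i[(u+w)^{\mu_i}\phi]X$ on $X\in\rho(Y^0)((u^{-1}))$ form a linear system defined over $\C(u)$. Its rational solutions are therefore dense among all solutions. Choose a rational solution of the form $u^\mu(1+O(u^{-1}))$ and multiply it by a monic common denominator.
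\end{proof}

\subsection{Universal $R$-matrix}

Let $\Delta$ be the coproduct of $Y$, let $\tau_v$ be the automorphism given by $x_i^\pm[\phi(w)]\mapsto x_i^\pm[\phi(w+v)]$, and let $\Omega\in\g\ot\g$ be the Casimir tensor. We follow the conventions of \cite{GTW}.

\begin{theorem}[\cite{Dr1}, Theorem 3, and \cite{GTW}]\label{T:R}
There is a series $\cR(u)=1+\Omega u^{-1}+O(u^{-2})$ in $Y^{\ot2}[[u^{-1}]]$ such that
\begin{gather*}
(\tau_u\ot\id)\Delta^\op(y)=\cR(u)\,(\tau_u\ot\id)\Delta(y)\,\cR(u)^{-1}\quad\text{for all }y\in Y,\\
(\id\ot\Delta)\cR(u)=\cR_{13}(u)\cR_{12}(u),\qquad (\tau_a\ot\tau_b)\cR(u)=\cR(u+a-b),\qquad \cR(u)\cR_{21}(-u)=1.
\end{gather*}
It factors as $\cR=\cR^+\cR^0\cR^-$, where $\cR^\pm\in(Y^\pm\ot Y^\mp)[[u^{-1}]]$ and $\cR^0\in(Y^0\ot Y^0)[[u^{-1}]]$. Each factor has total weight zero and constant term $1$, and has the same translation property as $\cR$. The component of $\cR^\pm$ in $Y^\pm_0\ot Y^\mp_0=\C$ is $1$.
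\end{theorem}

In the last sentence, the subscript denotes the weight. Put
\[
T^\circ=(\rho\ot\id)\cR=F^\circ D^\circ E^\circ,\qquad R=(\rho\ot\rho)\cR=R^+R^0R^-.
\]
The coefficients of $u^{-1}$ in $R^\pm$ are $\Omega^\pm=\sum_{\beta>0}\rho(x^\pm_\beta)\ot\rho(x_\beta^\mp)$. Set $\Delta_v=(\rho\tau_v\ot\id)\Delta$ and $\Delta^\op_v=(\rho\tau_v\ot\id)\Delta^\op$. Then
\begin{equation}\label{cabling}
(\id\ot\Delta_v)\,T^\circ_1(u)=T^\circ_1(u)R(u-v),\qquad (\id\ot\Delta^\op_v)\,T^\circ_1(u)=R(u-v)T^\circ_1(u).
\end{equation}

\begin{proposition}[\cite{GTW}, \S\S3, 4, 6 and 7]\label{P:GTW}
The matrices $(F,D,E)=(F^\circ(u),D^\circ(u),E^\circ(u))$ satisfy
\begin{align}
E_{-\al_i}&=\f_i[x_i^+(u+w)], & F_{\al_i}&=\e_i[x_i^-(u+w)],\label{G1}\\
D\,\e_i[\phi]\,D^{-1}&=\e_i[\xi_i(u+w)\phi], & D^{-1}\f_i[\phi]\,D&=\f_i[\xi_i(u+w)\phi],\label{G2}\\
D^{-1}x_i^+[\phi]\,D&=x_i^+[\h_i(w-u)\phi], & D\,x_i^-[\phi]\,D^{-1}&=x_i^-[\h_i(w-u)\phi].\label{G3}
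\end{align}
Moreover, the homomorphisms $\delta^+=E\Delta_u(\cdot)E^{-1}$ on $Y^+$ and $\delta^-=F^{-1}\Delta^\op_u(\cdot)F$ on $Y^-$ are given by
\begin{equation}\label{G4}
\delta^+(x_i^+[\phi])=\e_i[\phi(u+w)]+x_i^+[\h_i(w-u)\phi],\qquad
\delta^-(x_i^-[\phi])=\f_i[\phi(u+w)]+x_i^-[\h_i(w-u)\phi].
\end{equation}
\end{proposition}

The maps $\delta^\pm$ come from the deformed Drinfeld coproduct. All of these formulas can also be read off from the equation $F^{-1}\Delta^\op_u(y)F=DE\Delta_u(y)E^{-1}D^{-1}$ by comparing weights for $y=t_{i,1}$ and $y=x^\pm_{i,0}$, as in Steps 2 and 3 of Subsection \ref{ss:to-current}.

Since $F^\circ$ and $E^\circ$ have entries in $Y^-$ and $Y^+$, we can define, over $Y_\mu$,
\begin{equation}\label{Tmu}
D_\mu=\cT_\mu\,\kappa_\mu(D^\circ),\qquad T_\mu=F^\circ D_\mu E^\circ.
\end{equation}
By \eqref{AdT}, the triple $(F^\circ,D_\mu,E^\circ)$ satisfies \eqref{G1}--\eqref{G3} in $Y_\mu$.

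\section{$RTT$-presentation}\label{S:RTT}

\subsection{Definition}

\begin{definition}\label{D:RTT}
A $\mu$-matrix over an algebra $A$ is a product $T(u)=F(u)D(u)E(u)$ with $D(u)=u^\mu H(u)$, where $F,H,E\in1+u^{-1}(\End V\ot A)[[u^{-1}]]$ are raising, diagonal and lowering, respectively.

It is an $RTT$-matrix if \eqref{RTT} holds for some $\Theta^\pm\in((\End V)^{\ot2}\ot A)[u,v]$ such that $\Theta^+$ is raising and $\Theta^-$ is lowering in the first tensor factor.
\end{definition}

Relation \eqref{RTT} is understood in $((\End V)^{\ot2}\ot A)((v^{-1}))((u^{-1}))$. From now on, $T_1$, $T_2$ and $R$ stand for $T_1(u)$, $T_2(v)$ and $R(u-v)$, and likewise for their Gauss factors.

We first show that $\Theta^\pm$ are determined by $T$. Let $B^\pm=\rho\tau_v(Y^\pm)\ot A$, placed in the second tensor factor. This algebra is graded by $\pm Q_+$. Let $B^\pm_*$ be the ideal spanned by its components of non-zero degree. By the translation property, $R^\mp$ is a matrix over $B^\pm$ which is congruent to $1$ modulo $B^\pm_*$. Take Gauss decompositions in the first factor, over $B^+$ and $B^-$ respectively:
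\[
R^-F_1=\tilde F\tilde H\tilde E,\qquad E_1R^+=\hat F\hat H\hat E.
\]
By Lemma \ref{L:basic}(3), there are unique $\Theta^-$, lowering over $B^+[u]$, and $\Theta^+$, raising over $B^-[u]$, such that
\begin{equation}\label{Theta}
E^l:=D_1^{-1}\tilde ED_1E_1\Theta^-=1+O(u^{-1}),\qquad F^r:=\Theta^+F_1D_1\hat FD_1^{-1}=1+O(u^{-1}).
\end{equation}
Then $RT_1\Theta^-=F^lD^lE^l$ and $\Theta^+T_1R=F^rD^rE^r$ are Gauss decompositions in the first factor, where
\[
F^l=R^+R^0\tilde F(R^0)^{-1},\quad D^l=R^0\tilde HD_1,\quad D^r=D_1\hat HR^0,\quad E^r=(R^0)^{-1}\hat ER^0R^-.
\]
Reducing these constructions modulo $B^\pm_*$ gives
\begin{equation}\label{cong}
\tilde H\equiv1,\quad\Theta^-\equiv1,\quad E^l\equiv E_1\pmod{B^+_*},\qquad \hat H\equiv1,\quad\Theta^+\equiv1,\quad F^r\equiv F_1\pmod{B^-_*}.
\end{equation}

\begin{lemma}\label{L:three}
If \eqref{RTT} holds, then $\Theta^\pm$ are the matrices defined by \eqref{Theta}. A $\mu$-matrix is an $RTT$-matrix if and only if
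\begin{equation}\label{three}
F^lT_2=T_2F^r,\qquad D^lT_2=T_2D^r,\qquad E^lT_2=T_2E^r.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{RTT} as $RT_1\Theta^-=T_2(\Theta^+T_1R)T_2^{-1}$. Conjugation by $T_2$ respects Gauss decompositions in the first factor, so this is equivalent to the equality of the three Gauss factors. The raising factor on the left is $F^l=1+O(u^{-1})$, and the lowering factor on the right is $T_2E^rT_2^{-1}=1+O(u^{-1})$. This forces \eqref{Theta}.
\end{proof}

\begin{definition}
The extended shifted Yangian $X_\mu=X_\mu(\g,V)$ is the algebra generated by the coefficients of the entries of $F$, $H$ and $E$, subject to relation \eqref{RTT}, with $\Theta^\pm$ given by \eqref{Theta}.
\end{definition}

\begin{example}
Let $\g=\mathfrak{sl}_2$ with $(\al,\al)=2$, and let $V=\C^2$ with $x^\pm_r$ acting by zero for $r>0$. Up to a scalar factor, $R(u)=1+P/u$, where $P$ is the permutation operator. Write
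\[
T(u)=\begin{pmatrix}1&0\\x^-(u)&1\end{pmatrix}\begin{pmatrix}d(u)&0\\0&\xi(u)d(u)\end{pmatrix}\begin{pmatrix}1&x^+(u)\\0&1\end{pmatrix},
\]
and let $p(u)$ be the polynomial part of $\xi(u)$. Then $\tilde E=1+\f\ot\e/(u-v)$, and
\[
\Theta^-=1-\frac{p(u)-p(v)}{u-v}\,\f\ot\e,\qquad \Theta^+=1-\frac{p(u)-p(v)}{u-v}\,\e\ot\f.
\]
\end{example}

\subsection{The main theorem}

Fix a basis $\{\varepsilon_a\}$ of $\cE$. Let $\cZ$ be the polynomial algebra on variables $z_{a,r}$ with $r\ge1$, and put $Z(u)=1+\sum_{a,r}\varepsilon_a\,z_{a,r}u^{-r}$. If $V$ is irreducible, $Z(u)$ is a single scalar series.

\begin{theorem}\label{T:main}
For every $\g$, $V$ and $\mu$, the assignment $T(u)\mapsto Z(u)\,T_\mu(u)$ extends to an isomorphism
\[
X_\mu\xrightarrow{\ \sim\ }Y_\mu\ot\cZ.
\]
Its inverse is determined on $Y_\mu$ by the formulas \eqref{G1} and \eqref{G2}, applied to the Gauss factors of $T(u)$.
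\end{theorem}

To make the inverse explicit, let $b_i^+$ be a common root of the polynomials $\phi$ with $\e_i[\phi]=0$. Choose a linear functional $\psi_i^+$ on $\End V$, supported on the weight $\al_i$, with $\psi_i^+(\e_i[\phi])=\phi(b_i^+)$. Define $b_i^-$ and $\psi_i^-$ in the same way from $\f_i$. Then
\begin{equation}\label{explicit}
x_i^+(u+b_i^-)=\psi_i^-(E(u)),\qquad x_i^-(u+b_i^+)=\psi_i^+(F(u)),\qquad \xi_i(u+b_i^+)=\psi_i^+(D(u)\e_iD(u)^{-1}).
\end{equation}

\begin{corollary}\label{C:plain}
The algebra generated by the coefficients of $F$, $H$ and $E$, subject to the ordinary relation $RT_1T_2=T_2T_1R$, is isomorphic to $Y_\mu\ot\cZ$ if $\mu$ is antidominant. It is zero otherwise.
\end{corollary}

\begin{remark}
A $0$-matrix is an arbitrary series $1+O(u^{-1})$. The $R$-matrix used in \cite{GRW,We} is our $R(u)^{-1}$, so the substitution $T(u)\mapsto T(u)^{-1}$ identifies $X_0$ with the extended Yangian of those papers.
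\end{remark}

\begin{remark}
If $V$ is irreducible, then $\Theta^+_{12}(u,v)=\Theta^-_{21}(v,u)$. Indeed, $R(u)$ is then a scalar multiple of a polynomial matrix \cite[Theorem 4]{Dr1}, so we may exchange the two factors and the two variables in \eqref{RTT}. By unitarity, the result is \eqref{RTT} with $\Theta^\pm_{12}(u,v)$ replaced by $\Theta^\mp_{21}(v,u)$. These matrices have the required triangularity by \eqref{cong}, so Lemma \ref{L:three} applies.
\end{remark}

\section{Equivalence between the current and $RTT$ presentations}\label{S:proof}

We show first that every $RTT$-matrix is obtained from $T_\mu$, and then that $T_\mu$ is itself an $RTT$-matrix.

\subsection{From the $RTT$ relation to the current relations}\label{ss:to-current}

\begin{proposition}\label{P:A}
Let $T$ be a $\mu$-matrix over $A$ which is an $RTT$-matrix. Then $T=Z\cdot\theta(T_\mu)$ for a homomorphism $\theta:Y_\mu\to A$ and a series $Z\in1+u^{-1}(\cE\ot A)[[u^{-1}]]$ whose entries commute with each other and with $\theta(Y_\mu)$.
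\end{proposition}

\begin{proof}
The second equation of \eqref{three} reads $F_2^{-1}D^lF_2=D_2E_2D^rE_2^{-1}D_2^{-1}$. By \eqref{cong}, its left-hand side has only weights $\ge0$ in the second factor, and its right-hand side has only weights $\le0$. Each side therefore equals its component of weight zero, and we obtain
\begin{equation}\label{diag}
F_2^{-1}D^lF_2=R^0D_1,\qquad E_2D^rE_2^{-1}=D_1R^0,\qquad R^0D_1D_2=D_2D_1R^0.
\end{equation}
In the rest of the proof, matrices without a subscript are in the variable $v$, and \eqref{G1}--\eqref{G4} are used with $v$ in place of $u$.

\step{1}{There are $t\in A$, $\sigma\in v\rho(h)+\rho(Y^0)$ and $U^\pm\in\rho(\n^\pm)\ot A$ such that, with $\bt=t+\sigma$,}
\begin{gather}
F^{-1}(\bt+U^+)F=\bt,\qquad E(\bt+U^-)E^{-1}=\bt,\qquad [\bt,D]=0,\label{t1}\\
[\sigma,\e_j[\phi]]=a_j\,\e_j[(v+w)\phi],\qquad [\sigma,\f_j[\phi]]=-a_j\,\f_j[(v+w)\phi].\label{t2}
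\end{gather}

The operators $\rho(t_{j,0})$ are linearly independent. We can therefore choose linear functionals $\ell'$ and $\ell''$ on $\End V$ with $\ell''(\rho(t_{j,0}))=a_j$ and $\ell'(\rho(t_{j,0}))=\ell''(\rho(t_{j,1}))$ for all $j$. For $X=\sum X^{(r)}u^{-r}$, put $\ell(X)=\ell'(X^{(1)})+\ell''(X^{(2)})$. Then $\ell(-\log\h_j(z-u))=a_jz$.

Define $t=\ell(\log H(u))$ and $\sigma=\ell(\log R^0(u-v))$, where $\ell$ is applied to the first factor. The coefficient of $u^{-1}$ in $R^0(u)$ is the Cartan part of $\Omega$, so $\sigma\in v\rho(h)+\rho(Y^0)$. By \eqref{G3}, conjugation by $R^0$ acts on $\e_j[\phi]$ and $\f_j[\phi]$ in the second factor by multiplying $\phi$ by $\h_j(w+v-u)_1^{-1}$ and $\h_j(w+v-u)_1$, respectively. Taking logarithms gives \eqref{t2}.

The definitions of $\tilde H$ and $\hat H$ give
\[
\tilde H=1+[\Omega^-,F_1^{(1)}]_0\,u^{-2}+O(u^{-3}),\qquad \hat H=1+[E_1^{(1)},\Omega^+]_0\,u^{-2}+O(u^{-3}),
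\]
where the subscript $0$ refers to the weight in the first factor. Now cancel $u^\mu$ in \eqref{diag}, take logarithms and apply $\ell$. The coefficients of $u^{-1}$ in $R^0$ and $H_1$ commute, so the logarithms are additive modulo $u^{-3}$. The result is \eqref{t1}, with $U^+=\ell(\tilde H-1)$ and $U^-=\ell(\hat H-1)$.

\step{2}{Construction of the elements $x^\pm_{i,r}\in A$.}

For $\beta\ne0$, the operator $\ad\bt$ acts on $(\End V)_\beta\ot A((v^{-1}))$ as $\beta(h)v$ plus an operator independent of $v$. It is thus invertible. Both it and its inverse preserve the subspaces $\rho(Y^\pm)_\beta\ot A((v^{-1}))$. From $[\bt,E]=EU^-$ and $[\bt,F]=-U^+F$, induction on the weight gives
\begin{equation}\label{support}
E\in\rho(Y^-)\ot A[[v^{-1}]],\qquad F\in\rho(Y^+)\ot A[[v^{-1}]].
\end{equation}
Define $x^\pm_{i,r}\in A$ by
\[
U^-_{-\al_i}=-a_i\,\f_i\,x^+_{i,0},\qquad U^+_{\al_i}=-a_i\,\e_i\,x^-_{i,0},\qquad x^\pm_{i,r+1}=\pm a_i^{-1}[t,x^\pm_{i,r}].
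\]
By \eqref{t2}, the series $\f_i[x_i^+(v+w)]$ solves the equation $[\bt,E_{-\al_i}]=U^-_{-\al_i}$, whose solution is unique. This and its mirror prove \eqref{G1}.

\step{3}{Construction of the series $\xi_i(z)\in A((z^{-1}))$.}

Take the coefficient of $u^{-1}$ in the last equation of \eqref{three}, and apply $\psi_i^-$ to the first factor. We have $E^r=1+(E_1^{(1)}+\Omega^-)u^{-1}+O(u^{-2})$, and $E^l\equiv E_1$ by \eqref{cong}. Hence there is $P\in B^+_*$ with
\begin{equation}\label{key}
F^{-1}(x^+_{i,0}+P)F=D\,E(x^+_{i,0}+\e_i)E^{-1}D^{-1}.
\end{equation}
By \eqref{support}, the left-hand side has weights in $Q_+$, while $E(x^+_{i,0}+\e_i)E^{-1}-\e_i$ has weights in $-Q_+$. The latter matrix therefore equals its component of weight zero. By \eqref{G1}, this component is $x^+_{i,0}+[E_{-\al_i},\e_i]=x_i^+[\h_i(w-v)]$. Together with the mirror argument, this gives
\begin{equation}\label{EF}
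E(x^+_{i,0}+\e_i)E^{-1}=\delta^+(x^+_{i,0}),\qquad F^{-1}(x^-_{i,0}+\f_i)F=\delta^-(x^-_{i,0}),
\end{equation}
where $\delta^\pm$ now denote the expressions \eqref{G4} formed in $A$. The weight zero components of \eqref{key} and of its mirror give \eqref{G3} for $\phi=1$. Applying $\ad\bt$ repeatedly gives \eqref{G3} for all $\phi$.

Since $P\in B^+$, we have $P_{\al_j}=\e_j[p_{ij}(v+w)]$ for some $p_{ij}\in A[z]$. The component of weight $\al_j$ of \eqref{key} is then
\[
\e_j\big[\,p_{ij}(v+w)+[x^+_{i,0},x_j^-(v+w)]\,\big]=\delta_{ij}\,D\e_iD^{-1}.
\]
For $j\ne i$, Lemma \ref{L:basic}(1) gives $[x^+_{i,0},x^-_{j,s}]=0$. Define $\xi_i(z)=p_{ii}(z)+[x^+_{i,0},x_i^-(z)]$. Then
\begin{equation}\label{xi}
D\e_iD^{-1}=\e_i[\xi_i(v+w)],\qquad [x^+_{i,0},x^-_{j,s}]=\delta_{ij}\,\xi_{i,s}.
\end{equation}
As $D=v^\mu(1+O(v^{-1}))$, we have $\xi_i(z)=z^{\mu_i}+O(z^{\mu_i-1})$.

\step{4}{$[t,\xi_i(z)]=0$.}

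Put $\partial=a_i^{-1}\ad t$. The operator $a_i^{-1}\ad\bt-v$ commutes with conjugation by $D$. It acts on expressions $\e_i[\,\cdot\,]$ with coefficients in $A((v^{-1}))$ as $w+\partial$. Hence \eqref{xi} implies
\[
D\,\e_i[\phi]\,D^{-1}=\e_i[\phi(w+\partial)\,\xi_i(v+w)]\qquad\text{for all }\phi\in\C[w].
\]
Let $m$ be the monic generator of the kernel of $\phi\mapsto\e_i[\phi]$, and let $n\ge1$ be its degree. Then
\[
\e_i\big[(m(w+\partial)-m(w))\,\xi_i(v+w)\big]=0.
\]
Suppose that $\partial\xi_i(z)$ is non-zero, with leading coefficient $g$. Taking the highest power of $v$, we find that $\e_i[\,\cdot\,]$ annihilates $\sum_{k\ge1}m^{(k)}(w)\,\partial^{k-1}g/k!$. This polynomial has degree less than $n$, so it is zero. Its coefficient of $w^{n-1}$ is $ng$, a contradiction.

We have thus proved the first formula in \eqref{G2}. Applying $\ad t$ to \eqref{xi} and using induction on $r$, we also obtain $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s}$.

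\step{5}{Relation \eqref{Y2'} holds.}

Put $G=\h_j(w-v)$, and write $\gamma_{ij}(w-v-w')=\sum g_{kl}\,w'^kw^l$ and $\xi_i(v+w')=\sum\xi^{(n)}w'^n$. Relation \eqref{Y2'} in $V$ says that $G\,\e_{i,n}=\sum g_{kl}\,\e_{i,n+k}\,w^lG$. In particular,
\[
x_j^+[G\phi]\,\e_i=\sum g_{kl}\,\e_{i,k}\,x_j^+[Gw^l\phi].
\]
Conjugating by $D$, and using \eqref{G3} and Step 4, we get
\[
\sum\e_{i,n}\,x_j^+[\phi]\,\xi^{(n)}=\sum g_{kl}\,\e_{i,n+k}\,\xi^{(n)}\,x_j^+[w^l\phi].
\]
By Lemma \ref{L:basic}(1), $x_j^+[\phi]\,\xi_i(z)=\xi_i(z)\,x_j^+[\gamma_{ij}(w-z)\phi]$. Since $\gamma_{ij}(w-z)=\gamma_{ij}(z-w)^{-1}$, this is \eqref{Y2'} for $x_j^+$.

Next, $x_j^-[G\phi]=Dx_j^-[\phi]D^{-1}$ commutes with $D\e_iD^{-1}$, that is,
\[
\sum g_{kl}\,\e_{i,n+k}\,x_j^-[Gw^l\phi]\,\xi^{(n)}=\sum\e_{i,n}\,\xi^{(n)}\,x_j^-[G\phi].
\]
Multiplying on the right by elements of $\End V$ shows that this holds for matrix-valued $\phi$ as well. Replace $\phi$ by $G^{-1}\phi$. Lemma \ref{L:basic}(1) then gives $x_j^-[\gamma_{ij}(w-z)\phi]\,\xi_i(z)=\xi_i(z)\,x_j^-[\phi]$, which is \eqref{Y2'} for $x_j^-$.

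\step{6}{The coefficients of the series $\xi_i$ commute.}

Conjugate $\e_i\ot1$ by the two sides of the equation $R^0D_1D_2=D_2D_1R^0$, using the first formula of \eqref{G2} for both $R^0$ and $D_1$. We find that $D_2$ commutes with $\e_i[\xi_i(u+w)\,\h_i(u+w-v)_2]$, where $\e_i$ acts in the first factor. By Lemma \ref{L:basic}(1), $D$ commutes with $K=\xi_i(z)\,\h_i(z-v)$.

Conjugation by $K$ sends $\e_j[\phi]$ to $\e_j[\gamma_{ij}(z-v-w)\phi]$. Conjugating $\e_j$ by $KD=DK$ therefore yields
\[
\e_j\big[\gamma_{ij}(z-v-w)\;\xi_i(z)\xi_j(v+w)\xi_i(z)^{-1}\big]=\e_j\big[\gamma_{ij}(z-v-w)\;\xi_j(v+w)\big].
\]
Apply Lemma \ref{L:basic}(1) to each coefficient in $z$, and cancel $\gamma_{ij}$. This shows that $\xi_i$ and $\xi_j$ commute.

\step{7}{Relations \eqref{Y3} and \eqref{Y4} hold.}

Let $\mathfrak F$ be the free algebra on symbols $x^+_{i,r}$, graded by $Q_+$, and let $\mathfrak J$ be the kernel of $\mathfrak F\to Y^+$. Formula \eqref{G4} defines a homomorphism $\delta^+:\mathfrak F\to(\End V\ot\mathfrak F)((v^{-1}))$. By Proposition \ref{P:GTW}, it maps $\mathfrak J$ into $(\End V\ot\mathfrak J)((v^{-1}))$. Let $\pi:\mathfrak F\to A$ be the natural map.

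We claim that $E^{-1}\pi(\delta^+(y))E$ is polynomial in $v$ for all $y\in\mathfrak F$. For $y=x^+_{i,0}$, this is \eqref{EF}. It follows for $y=x^+_{i,r}$ by induction on $r$, because $[\bt,\pi\delta^+(x^+_{i,r})]=a_i\,\pi\delta^+(x^+_{i,r+1})$ and $E^{-1}\bt E=\bt+U^-$ is polynomial. The general case follows by taking products.

We now prove that $\pi(\mathfrak J_\beta)=0$ by induction on the height of $\beta=\sum n_i\al_i$. We have $\mathfrak J_0=0$. Let $\beta\neq0$ and $y\in\mathfrak J_\beta$. The component of $\delta^+(y)$ of weight $\gamma\in Q_+$ has entries in $\mathfrak J_{\beta-\gamma}$. By induction, only the component of weight zero survives in $A$. Since $\h_i(w-v)=1-\rho(\xi_{i,0})v^{-1}+O(v^{-2})$, we get
\[
\pi\delta^+(y)=\pi(y)-\rho\big(\textstyle\sum n_i\xi_{i,0}\big)\,\pi(y)\,v^{-1}+O(v^{-2}).
\]
The polynomial $E^{-1}\pi(\delta^+(y))E$ is thus $\pi(y)+O(v^{-1})$, and so it equals $\pi(y)$. Therefore $\pi\delta^+(y)=E\pi(y)E^{-1}$, whose component of weight zero is $\pi(y)$. It follows that $\rho(\sum n_i\xi_{i,0})\,\pi(y)=0$, and hence $\pi(y)=0$. The mirror argument treats the $x^-_{i,r}$.

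\step{8}{Conclusion.}

Steps 2--7 provide a homomorphism $\theta:Y_\mu\to A$. Both $E$ and $\theta(E^\circ)$ satisfy the first equation of \eqref{EF}, so $\theta(E^\circ)^{-1}E$ commutes with every $x^+_{i,0}+\e_i$. It is polynomial by Lemma \ref{L:basic}(4), and it is $1+O(v^{-1})$. Hence $E=\theta(E^\circ)$, and similarly $F=\theta(F^\circ)$.

Put $Z=\theta(D_\mu)^{-1}D=1+O(v^{-1})$. Both $D$ and $\theta(D_\mu)$ satisfy the first formula of \eqref{G2}, so $Z\in\cE\ot A[[v^{-1}]]$ by Lemma \ref{L:basic}(2). Consequently $D$ commutes with $\rho(Y^0)$, and the last equation of \eqref{diag} becomes $D_1D_2=D_2D_1$. The entries of $D$ thus generate a commutative subalgebra of $A$. By \eqref{xi}, this subalgebra contains $\theta(Y^0_\mu)$, and hence the entries of $Z$. In particular, $Z$ also equals $D\,\theta(D_\mu)^{-1}$.

Finally, both $D$ and $\theta(D_\mu)$ satisfy \eqref{G3}, so $Z$ commutes with all $x^\pm_{i,r}$. We conclude that $T=Z\cdot\theta(T_\mu)$.
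\end{proof}

\subsection{From the current relations to the $RTT$ relation}

\begin{proposition}\label{P:anti}
If $\mu$ is antidominant, then $T_\mu$ satisfies $RT_1T_2=T_2T_1R$.
\end{proposition}

\begin{proof}
For $\mu=0$, this follows from \eqref{cabling} and the first identity of Theorem \ref{T:R}. In general, put $\eta=-\mu$. For $a\in\C^\times$, let $\iota_a:Y\to Y_\mu$ be the homomorphism which fixes $Y^-$ and is given by
\[
\xi_i(u)\mapsto(u-a)^{\eta_i}\xi_i(u),\qquad x_i^+[\phi]\mapsto x_i^+[(w-a)^{\eta_i}\phi].
\]
Then $\iota_a(T^\circ)=F^\circ\,\iota_a(D^\circ)\,\iota_a(E^\circ)$ satisfies the ordinary $RTT$ relation.

Let $S(u)$ be the polynomial of Lemma \ref{L:T} for the coweight $\eta$, and put $C(u)=\iota_a(D^\circ)^{-1}D_\mu(u)\,S(u-a)$. By \eqref{G2}, \eqref{AdT} and Lemma \ref{L:basic}(2), $C$ commutes with $\rho(Y)$. Both $\iota_a(D^\circ)$ and $D_\mu$ satisfy \eqref{G3} in $Y_\mu$, so $C$ also commutes with $Y_\mu$. Let $K$ be the value of $u^cu^\eta$ at $u=-a$. The operator $K\ot K$ commutes with $R$. Hence the matrix
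\[
\iota_a(T^\circ)\,C\,K^{-1}=F^\circ D_\mu\cdot\big(S(u-a)K^{-1}\big)\cdot\big(K\iota_a(E^\circ)K^{-1}\big)
\]
also satisfies the ordinary $RTT$ relation.

The factor $S(u-a)K^{-1}$ is polynomial in $u$ and $a^{-1}$, and equals $1$ at $a^{-1}=0$. The last factor is the image of $E^\circ$ under the endomorphism $x_i^+[\phi]\mapsto x_i^+[(1-w/a)^{\eta_i}\phi]$ of $Y^+$. Each coefficient of the $RTT$ relation is therefore a polynomial in $a^{-1}$ which vanishes for all $a\ne0$. It vanishes at $a^{-1}=0$ as well, where the matrix is $T_\mu$.
\end{proof}

The passage to arbitrary $\mu$ rests on the following lemma (compare \cite{Zh1}).

\begin{lemma}\label{L:shift}
Let $\eta$ be dominant and put $\cT=\cT_\eta$. There are a lowering $N^-\in(\rho(Y)\ot Y^+)[u]$ and a raising $N^+\in(\rho(Y)\ot Y^-)[u]$ such that
\[
\iota^+_\eta(E^\circ)=\cT^{-1}E^\circ\cT N^-,\qquad \iota^-_\eta(F^\circ)=N^+\cT F^\circ\cT^{-1}.
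\]
Consequently, $\iota_\eta^+(T_\mu)=T_{\mu-\eta}\cT N^-$ and $\iota^-_\eta(T_\mu)=N^+\cT\,T_{\mu-\eta}$ for every $\mu$.
\end{lemma}

\begin{proof}
Write $\iota=\iota^+_\eta$ and $y_i=\iota(x^+_{i,0})=x^+_{i,\eta_i}$, and define $N^-$ by the first formula. By \eqref{G4} and \eqref{AdT},
\[
\iota(E^\circ)(y_i+\e_i)\,\iota(E^\circ)^{-1}=\e_i+x_i^+[\h_i(w-u)w^{\eta_i}]=\cT^{-1}\delta^+(y_i)\,\cT.
\]
Hence $N^-(y_i+\e_i)=P_iN^-$, where $P_i=\cT^{-1}\Delta_u(y_i)\cT$. The polynomial $\Delta_u(y_i)=(E^\circ)^{-1}\delta^+(y_i)E^\circ$ belongs to $\e_i[(u+w)^{\eta_i}]+(\rho(Y^\le)\ot Y^+)[u]$. By \eqref{AdT}, conjugation by $\cT^{-1}$ sends the first summand to $\e_i$. It also preserves $\rho(Y^\le)[u]$, because $\eta$ is dominant. Thus Lemma \ref{L:basic}(4) applies, and $N^-$ is polynomial.

The last assertion follows from $\iota^\pm_\eta(D_\mu)=\cT_\mu\,\kappa_{\mu-\eta}(D^\circ)=D_{\mu-\eta}\cT$.
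\end{proof}

\begin{proposition}\label{P:B}
For every coweight $\mu$, the matrix $T_\mu$ is an $RTT$-matrix.
\end{proposition}

\begin{proof}
We verify the three equations \eqref{three}.

\step{1}{The second equation.}

It suffices to prove \eqref{diag}. The last identity there is clear, since $D_\mu$ has coefficients in the commutative algebra $\rho(Y^0)\ot Y^0_\mu$. The first two hold for $\mu=0$, because $T^\circ$ is an $RTT$-matrix, and they are identities over $Y^\le$ and $Y^\ge$, respectively. Apply $\kappa_\mu$ to them. Then multiply the first on the right, and the second on the left, by $\cT_\mu(u)_1$.

\step{2}{The first and third equations.}

These are mirror images of each other, so we treat the third. The matrices $\tilde E$ and $E^r$ depend only on $F^\circ$ and $E^\circ$, respectively, and not on $\mu$. By \eqref{cabling}, $E^r=\Delta_v(E^\circ_1)$, where $\Delta_v$ is applied to the entries. By Proposition \ref{P:GTW}, $\Delta_v$ maps $Y^+$ into $(\End V\ot Y^+)[v]$. Define a homomorphism
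\[
\Gamma_\mu:Y^+\to(\End V\ot Y_\mu)((v^{-1})),\qquad \Gamma_\mu(y)=T_\mu(v)\,\Delta_v(y)\,T_\mu(v)^{-1},
\]
so that $T_2E^rT_2^{-1}=\Gamma_\mu(E^\circ_1)$. Define a lowering matrix $\Theta_\mu$ by
\[
\Gamma_\mu(E_1^\circ)=D_{\mu,1}^{-1}\,\tilde E\,D_{\mu,1}\,E^\circ_1\,\Theta_\mu.
\]
The left-hand side is $1+O(u^{-1})$. By the uniqueness in Lemma \ref{L:basic}(3), it is enough to show that $\Theta_\mu$ is polynomial in $u$, for then it is the matrix $\Theta^-$ of \eqref{Theta}.

Choose a dominant $\eta$ such that $\nu=\mu-\eta$ is antidominant. Write $\iota=\iota^+_\eta$ and $\cT=\cT_\eta(u)_1$. By \eqref{G2}--\eqref{G4},
\[
\Gamma_\mu(x_i^+[\phi])=F^\circ(v)\,\big(\e_i[\xi_i(v+w)\phi(v+w)]+x_i^+[\phi]\big)\,F^\circ(v)^{-1}.
\]
Since $\iota$ fixes $F^\circ$, this formula shows that $\iota\circ\Gamma_\mu=\Gamma_\nu\circ\iota$. Proposition \ref{P:anti} and Lemma \ref{L:three} give $\Theta_\nu=1$. Using Lemma \ref{L:shift}, and the fact that $\iota$ fixes $\tilde E$, we obtain
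\begin{align*}
\iota\,\Gamma_\mu(E^\circ_1)&=\Gamma_\nu(\cT^{-1}E^\circ_1\cT N_1^-)=\cT^{-1}D_{\nu,1}^{-1}\,\tilde E\,D_{\nu,1}\,E_1^\circ\,\cT\;\Gamma_\nu(N_1^-)\\
&=\iota\big(D_{\mu,1}^{-1}\,\tilde E\,D_{\mu,1}\,E^\circ_1\big)\,(N_1^-)^{-1}\,\Gamma_\nu(N_1^-).
\end{align*}
Thus $\iota(\Theta_\mu)=(N_1^-)^{-1}\Gamma_\nu(N_1^-)$, which is polynomial in $u$. As $\iota$ is injective, so is $\Theta_\mu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
The matrices $R$ and $T_\mu$, and hence the matrices $\Theta^\pm$ attached to $T_\mu$, have all their matrix factors in $\rho(Y)$. They therefore commute with $Z_1(u)$ and $Z_2(v)$. By Proposition \ref{P:B}, $Z(u)T_\mu(u)$ is an $RTT$-matrix with the same $\Theta^\pm$ as $T_\mu$. This gives a homomorphism $X_\mu\to Y_\mu\ot\cZ$.

Proposition \ref{P:A}, applied to $A=X_\mu$, gives a homomorphism in the opposite direction which sends $ZT_\mu$ to $T$. The composite endomorphism of $X_\mu$ fixes the generators. The composite endomorphism of $Y_\mu\ot\cZ$ fixes the Gauss factors $F^\circ$, $ZD_\mu$ and $E^\circ$. By \eqref{explicit} it fixes $Y_\mu$, and so it fixes $Z$ as well.
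\end{proof}

\begin{proof}[Proof of Corollary \ref{C:plain}]
By Lemma \ref{L:three}, the algebra in question is the quotient of $X_\mu$ by the relations $\Theta^\pm=1$. If $\mu$ is antidominant, these already hold in $X_\mu$, by Theorem \ref{T:main} and Proposition \ref{P:anti}.

In general, $\Theta^-=1$ implies $D_1^{-1}\tilde ED_1=1+O(u^{-1})$. Since $\tilde E=1+\Omega^-u^{-1}+O(u^{-2})$, the component of weight $-\al_i$ of $D_1^{-1}\tilde ED_1$ is $(\f_i\ot\e_i)\,u^{\mu_i-1}+O(u^{\mu_i-2})$. If some $\mu_i$ is positive, this forces $1=0$.
\end{proof}

\section{Applications to coproducts and representation theory}

\subsection{Coproducts}

Let $\mu=\mu'+\mu''$. The coproduct $\Delta_{\mu',\mu''}:Y_\mu\to Y_{\mu'}\ot Y_{\mu''}$ was constructed in \cite[\S4]{FKPRW}; see also \cite[\S2]{HZ}. If $\mu'$ and $\mu''$ are antidominant, then $Y_\mu$ is generated by the $x^\pm_{i,0}$ and $t_{i,1}$, and the coproduct is given by
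\begin{equation}\label{cop}
\begin{gathered}
x^+_{i,0}\mapsto x^+_{i,0}\ot1+\delta_{\mu'_i,0}\,1\ot x^+_{i,0},\qquad x^-_{i,0}\mapsto1\ot x^-_{i,0}+\delta_{\mu''_i,0}\,x^-_{i,0}\ot1,\\
t_{i,1}\mapsto t_{i,1}\ot1+1\ot t_{i,1}-\textstyle\sum_{\beta>0}(\al_i,\beta)\,x^-_\beta\ot x^+_\beta.
\end{gathered}
\end{equation}
In general it is determined by the requirement that, for all dominant $\eta'$ and $\eta''$,
\begin{equation}\label{cop2}
(\iota^+_{\eta'}\ot\iota^-_{\eta''})\circ\Delta_{\mu',\mu''}=\Delta_{\mu'-\eta',\,\mu''-\eta''}\circ\iota^+_{\eta'}\iota^-_{\eta''}.
\end{equation}
Superscripts $[1]$ and $[2]$ will indicate the factors of $Y_{\mu'}\ot Y_{\mu''}$.

\begin{theorem}\label{T:cop}
There are unique polynomial matrices $M^+$ (raising) and $M^-$ (lowering) such that $M^+\,T^{[2]}_{\mu''}\,T^{[1]}_{\mu'}\,M^-$ is a $\mu$-matrix. It is an $RTT$-matrix, and the homomorphism $\theta$ attached to it by Proposition \ref{P:A} is $\Delta_{\mu',\mu''}$. If $\mu'$ and $\mu''$ are antidominant, then $M^\pm=1$.
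\end{theorem}

\begin{proof}
Let $E^{\circ[2]}F^{\circ[1]}=\check F\check H\check E$ be the Gauss decomposition. The Gauss factors of $T^{[2]}_{\mu''}T^{[1]}_{\mu'}$ are
\begin{equation}\label{prod}
F^{\circ[2]}\,D_{\mu''}^{[2]}\check F(D_{\mu''}^{[2]})^{-1},\qquad D_{\mu''}^{[2]}\check HD_{\mu'}^{[1]},\qquad (D_{\mu'}^{[1]})^{-1}\check ED_{\mu'}^{[1]}\,E^{\circ[1]}.
\end{equation}
Lemma \ref{L:basic}(3) gives the existence and uniqueness of $M^\pm$. For $\mu'=\mu''=0$, the factors \eqref{prod} are the images of $F^\circ$, $D^\circ$ and $E^\circ$ under $\Delta$. Hence $\check F$ has weights in $Q_+$ and $\check E$ has weights in $-Q_+$.

Suppose that $\mu'$ and $\mu''$ are antidominant. The outer factors in \eqref{prod} are then $1+O(u^{-1})$, so $M^\pm=1$. The product satisfies the ordinary $RTT$ relation, because both of its factors do. The coefficients of $u^{-1}$ of weights $\pm\al_i$ in \eqref{prod} give the first line of \eqref{cop} for $\theta$. Moreover,
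\[
\check H=1+u^{-2}\textstyle\sum_{\beta>0}\rho([x^-_\beta,x^+_\beta])\ot x^-_\beta\ot x^+_\beta+O(u^{-3}).
\]
Conjugating $\e_i$ by the middle factor of \eqref{prod} therefore gives
\[
\theta(\xi_i(u))=(\xi_i(u)\ot\xi_i(u))\big(1-u^{-2}\textstyle\sum_{\beta>0}(\al_i,\beta)\,x^-_\beta\ot x^+_\beta+O(u^{-3})\big),
\]
and the second line of \eqref{cop} follows.

In general, choose $\eta'$ and $\eta''$ such that $\nu'=\mu'-\eta'$ and $\nu''=\mu''-\eta''$ are antidominant, and put $\jmath=\iota^+_{\eta'}\ot\iota^-_{\eta''}$. Write $\sim$ for equality up to a raising polynomial factor on the left and a lowering polynomial factor on the right. By Lemma \ref{L:shift}, the antidominant case and \eqref{cop2},
\[
\jmath\big(T^{[2]}_{\mu''}T^{[1]}_{\mu'}\big)\sim\cT_{\eta''}\,T^{[2]}_{\nu''}T^{[1]}_{\nu'}\,\cT_{\eta'}=Z\cdot\cT_{\eta''}\,\Delta_{\nu',\nu''}(T_{\nu'+\nu''})\,\cT_{\eta'}\sim Z\cdot\jmath\,\Delta_{\mu',\mu''}(T_\mu),
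\]
with $Z$ as in Proposition \ref{P:A}. The last expression is a $\mu$-matrix, so it equals $\jmath(M^+T^{[2]}_{\mu''}T^{[1]}_{\mu'}M^-)$. It is an $RTT$-matrix by Theorem \ref{T:main}. Since $\jmath$ is injective, the theorem follows.
\end{proof}

\subsection{Highest weights and Drinfeld polynomials}

A non-zero vector $\zeta$ in an $X_\mu$-module is a \emph{highest weight vector} of weight $\Lambda(u)\in(\End V)((u^{-1}))$ if
\[
T(u)_\beta\,\zeta=0\quad\text{for all }\beta<0,\qquad T(u)_0\,\zeta=\Lambda(u)\,\zeta.
\]
For the vector representations, this is the type of definition used in \cite{AMR,GRW}.

\begin{theorem}\label{T:hw}
A non-zero vector $\zeta$ is a highest weight vector if and only if it is annihilated by all $x^+_{i,r}$ and is an eigenvector of $Y^0_\mu\ot\cZ$. In that case, the eigenvalue $\Psi_i(u)$ of $\xi_i(u)$ is given by
\[
\Psi_i(u+b_i^+)=\psi_i^+\big(\Lambda(u)\,\e_i\,\Lambda(u)^{-1}\big).
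\]
For $\mu=0$, an irreducible module generated by such a vector is finite-dimensional if and only if there are monic polynomials $P_i$ such that
\[
\psi_i^+\big(\Lambda(u)\,\e_i\,\Lambda(u)^{-1}\big)=\frac{P_i(u+b_i^++d_i)}{P_i(u+b_i^+)}\qquad\text{for all }i\in I.
\]
The $P_i$ are then its Drinfeld polynomials in the current presentation.
\end{theorem}

\begin{proof}
If $\zeta$ is a highest weight vector, then $DE\zeta=F^{-1}T\zeta$ has only weights $\ge0$, and its component of weight zero is $\Lambda\zeta$. As $DE$ has only weights $\le0$, we get $D\zeta=\Lambda\zeta$ and $E\zeta=\zeta$. Conversely, these two equalities imply that $T\zeta=F\Lambda\zeta$, so that $\zeta$ is a highest weight vector.

By Theorem \ref{T:main}, the entries of $E$ generate $Y^+$ and those of $D$ generate $Y^0_\mu\ot\cZ$. This proves the first assertion, and \eqref{explicit} gives the formula for $\Psi_i$.

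Now let $\mu=0$. On a module generated by $\zeta$, the algebra $\cZ$ acts by scalars. By \cite[Theorem 2]{Dr2}, an irreducible highest weight $Y$-module is finite-dimensional exactly when $\Psi_i(u)=P_i(u+d_i)/P_i(u)$ for some monic polynomials $P_i$.
\end{proof}

\begin{remark}
Suppose that the weight spaces of $V$ are one-dimensional, so that $\Lambda(u)$ is a tuple of scalar series $\Lambda_\lambda(u)$. If $\e_i$ is non-zero on $V_\lambda$, then $\e_{i,r}=b^r\e_i$ on $V_\lambda$ for some $b\in\C$, and the criterion takes the familiar form
\[
\frac{\Lambda_{\lambda+\al_i}(u)}{\Lambda_\lambda(u)}=\frac{P_i(u+b+d_i)}{P_i(u+b)}.
\]
The shifts relating the two families of Drinfeld polynomials are thus given by the poles of the currents $x_i^+(u)$ on $V$.
\end{remark}

\end{document}
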